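\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[centering, hmargin=1.2in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\kk}{\Bbbk}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Ideal}{I}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sec}{Sec}
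\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Tensor Equations for Secant Varieties]{Tensor Equations for all Secant
Varieties of Smooth Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the ideal of the $k$-th secant variety of a smooth variety, in
  any sufficiently ample embedding, is generated by the conditions that one
  array of linear forms have border rank at most $k+1$. The order of the array
  depends only on $k$. This repairs, in all dimensions and for all $k$, a
  conjecture of Sidman and Smith that is false for matrices. It also gives the
  ideal-theoretic form of the border Comon conjecture for tensors of large
  order. Set-theoretically, arrays of order $k+2$ suffice, and no fixed order
  suffices for every $k$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

\noindent
Secant varieties are easy to parametrize and hard to describe by equations. For
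a variety $X$ in projective space, the secant variety $\Sec^k(X)$ is the closure
of the union of the spans of $k+1$ points of $X$. Most of its known equations
come from the subadditivity of rank: if a matrix of linear forms has rank one
along $X$, then its $(k+2)$-minors vanish on $\Sec^k(X)$. Theorem~1.1 in
\cite{SS} shows that, for $k=0$, such minors generate the ideal of every
sufficiently ample embedding. Extending a conjecture for curves in \cite{EKS},
Conjecture~1.2 in \cite{SS} predicts the same for every $k$. For smooth $X$,
Theorem~B in \cite{AP}, which builds on \cite{CLPS}, confirms this when
$\dim X \leq 2$ or $k \leq 1$. In general, however, the minors cut out the
cactus variety \cites{BB,BBF}, which is already larger than the secant variety
for $X = \PP^6$ and $k = 13$. We show that the conjecture becomes true for every
smooth variety once the matrix is allowed more than two indices.

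Suppose that $X$ is embedded by the complete linear series of a line bundle $L$,
and write $\Gamma(L) := H^0(X,L)$. A factorization
$L = E_1 \otimes \dotsb \otimes E_d$ gives a multiplication map
\[
  \mu \colon \Gamma(E_1) \otimes \dotsb \otimes \Gamma(E_d) \longrightarrow
  \Gamma(L) \, .
\]
After a choice of bases, this is an array $\Omega = \Omega(E_1, \dotsc, E_d)$ of
linear forms with $d$ indices; we call $d$ its \define{order}. Its value at
$\varphi \in \Gamma(L)^*$ is the multilinear form
$\Omega(\varphi) := \varphi \circ \mu$. A multilinear form has \define{border
rank} at most $r$ if it lies in the closure of the set of sums of $r$ decomposable
forms. We write $\Ideal_{r+1}(\Omega)$ for the ideal of $\Sym(\Gamma(L))$
generated by substituting $\Omega$ into the polynomials that vanish on all forms
of border rank at most $r$. For $d = 2$, this is the usual ideal of
$(r+1)$-minors. Since $\Omega$ is decomposable along $X$, the ideal
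$\Ideal_{k+2}(\Omega)$ vanishes on $\Sec^k(X)$. We prove that nothing more is
needed.

\begin{theorem}
  \label{t:main}
  For every $k \in \NN$, there is an integer $d_k$ with the following property.
  If $X$ is a smooth projective variety, $d \geq d_k$, and $E_1, \dotsc, E_d$
  are sufficiently ample line bundles on $X$, then
  $\Ideal_{k+2}\bigl(\Omega(E_1, \dotsc, E_d)\bigr)$ is the homogeneous ideal of
  $\Sec^k(X)$ in the embedding by $E_1 \otimes \dotsb \otimes E_d$.
\end{theorem}

\noindent
Every sufficiently ample line bundle has such a factorization. Thus, in all
sufficiently ample embeddings, $\Sec^k(X)$ is an ideal-theoretic linear section
of the $k$-th secant variety of a Segre product with $d_k$ factors. The proof
gives more. For each $k$, there is a finite list of polynomials, independent of
$X$ and of its dimension, whose substitution instances generate all of these
ideals; see Theorem~\ref{t:universal}. This list plays the role that the
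conjecture assigned to the determinant.

Theorem~\ref{t:main} has content even for projective space. The border version
of Comon's conjecture asks whether the border rank of a symmetric tensor equals
its symmetric border rank. For tensors of border rank $r$, this holds when the
order is at least $2r-1$ by \cite{BGL}; see \cite{MV} for further cases. In
large order, we obtain the corresponding equality of ideals.

\begin{corollary}
  \label{c:comon}
  For every $k \in \NN$, there is an integer $e_k$ such that, for all
  $e \geq e_k$ and all $n$, the ideal of the $k$-th secant variety of the $e$-th
  Veronese embedding of $\PP^n$ is the restriction, to the symmetric tensors, of
  the ideal of the $k$-th secant variety of the Segre embedding of $(\PP^n)^e$.
\end{corollary}

We next ask how large the order must be. For the underlying sets, the size of
the minors in the original conjecture turns out to be a sufficient order.

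\begin{theorem}
  \label{t:upper}
  Let $X$ be a smooth projective variety and let $d \geq k+2$. If
  $E_1, \dotsc, E_d$ are sufficiently ample line bundles on $X$, then the zero
  set of $\Ideal_{k+2}\bigl(\Omega(E_1, \dotsc, E_d)\bigr)$ is $\Sec^k(X)$.
\end{theorem}

\noindent
The order does have to grow with $k$. The failure of matrices recurs for arrays
of every fixed order.

\begin{theorem}
  \label{t:lower}
  For every $d \geq 2$, there are integers $n$ and $k$ with the following
  property. If $L$ is a sufficiently ample line bundle on a smooth projective
  variety $X$ of dimension $n$, then the zero set of $\Ideal_{k+2}(\Omega)$ is
  strictly larger than $\Sec^k(X)$ for every factorization of $L$ into $d$ line
  bundles.
\end{theorem}

These results have limits. Our proof gives no explicit value for $d_k$, and we
do not know whether $d_k = k+2$ is possible. The finite list of polynomials is a
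basis for the solutions of an explicit system of linear equations, but we have
no closed formula for it. Finally, smoothness cannot be dropped: the singular
curves in \cite{BGL} have secant varieties that require equations of arbitrarily
large degree.

The closest earlier results concern the powers of a fixed very ample line
bundle. For these, the main theorem of \cite{BGL} identifies $\Sec^k(X)$, as a
set, with a linear section of a secant variety of a Veronese variety. Together
with the case of Comon's conjecture cited above, this gives a set-theoretic
description by an array whose order is the exponent of the power. In the same
setting, \cite{Sam} bounds the degrees of the generators of the ideal in terms
of $X$ and $k$. Set-theoretic degree bounds for Segre products appear in
\cite{DK}, and explicit equations separating secant varieties from cactus
varieties appear in \cite{DM}.

Our approach avoids the Hilbert scheme of points, whose singularities confine
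the methods of \cites{AP,CLPS} to small dimension or small $k$. The equations of
degree $t$ for $\Sec^k(X)$ come from sections on $X^t$ that vanish on a union of
diagonals. Noetherianity up to symmetry \cites{Cohen,HS} controls the
cohomology of these unions for all $t$ at once. As in \cite{SS},
Castelnuovo-Mumford regularity and Fujita's Vanishing Theorem then reduce the
problem to a local one. Locally, we polarize each equation until it is
multilinear, in the spirit of \cite{Raicu}, and assign each variable to its own
factor of $L$. The result is an equation for border rank.
Theorem~\ref{t:upper} needs a different idea. It rests on a lemma about
products of lattices over a discrete valuation ring, which extends the criterion
for smoothability in \cite{BL} beyond minimal border rank; see
Proposition~\ref{p:algebra}.

\subsection*{Conventions}
The ground field $\kk$ is algebraically closed of characteristic zero, and
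varieties are integral. We fix $k \in \NN$, set $r := k+1$, and write
$[t] := \{1, \dotsc, t\}$. A property holds for \define{sufficiently ample}
line bundles $E_1, \dotsc, E_d$ on $X$ if there is an ample line bundle $H_0$
such that it holds whenever every $E_i \otimes H_0^{-1}$ is ample; the bundle
$H_0$ may depend on $X$, $k$, and $d$. Fujita's Vanishing Theorem
(Theorem~1.4.35 in \cite{PAG}) states that, for a coherent sheaf $\mathcal{F}$
and an ample line bundle $H$ on a projective scheme, there is an integer $m$
such that $\mathcal{F} \otimes H^m \otimes N$ has no higher cohomology for any
nef line bundle $N$. In particular, a fixed coherent sheaf on $X^t$ has no
higher cohomology after twisting by $E^{\boxtimes t}$ when $E$ is sufficiently
ample on $X$.

\section{Unions of Diagonals}
\label{s:diagonals}

\noindent
In this section, we translate the equations of secant varieties into sections on
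the powers of $X$, and we show that only finitely many powers matter. Smoothness
is not used here.

For a variety $Y$, let $D_t(Y) \subseteq Y^t$ be the reduced subscheme of tuples
with at most $r$ distinct entries. It is the union, over all maps
$\kappa \colon [t] \to [r]$, of the images of the morphisms
\[
  \delta_\kappa \colon Y^r \longrightarrow Y^t, \qquad
  (x_1, \dotsc, x_r) \longmapsto (x_{\kappa(1)}, \dotsc, x_{\kappa(t)}) \, .
\]
Hence, its dimension is at most $r \dim Y$ for every $t$. When $X$ is a
projective variety, we write $\sK_t$ for the ideal sheaf of $D_t := D_t(X)$ and
set $K_t(L) := H^0(X^t, \sK_t \otimes L^{\boxtimes t}) \subseteq
\Gamma(L)^{\otimes t}$. The following description is well known.

\begin{lemma}
  \label{l:secant}
  If $L$ is very ample, then the degree $t$ part of the ideal of $\Sec^k(X)$ is
  the image of $K_t(L)$ in $\Sym^t(\Gamma(L))$.
\end{lemma}

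\begin{proof}
  Regard $g \in \Gamma(L)^{\otimes t}$ as a multilinear form on $\Gamma(L)^*$,
  so that its image is the polynomial
  $\varphi \mapsto g(\varphi, \dotsc, \varphi)$. For $x_1, \dotsc, x_r$ in the
  affine cone over $X$, the value of this polynomial at
  $c_1 x_1 + \dotsb + c_r x_r$ is
  $\sum_\kappa c_{\kappa(1)} \dotsb c_{\kappa(t)} \,
  g(x_{\kappa(1)}, \dotsc, x_{\kappa(t)})$. This is zero when $g \in K_t(L)$.
  Conversely, every polynomial is the image of a symmetric $g$. For such a $g$,
  the coefficient of $c_{\kappa(1)} \dotsb c_{\kappa(t)}$ is a positive integer
  multiple of $g(x_{\kappa(1)}, \dotsc, x_{\kappa(t)})$. If the polynomial
  vanishes on $\Sec^k(X)$, then $g \in K_t(L)$.
\end{proof}

All of our uniformity in $t$ comes from one finiteness statement. Let $A$ be a
polynomial ring in finitely many variables. An injection $[t] \to [t']$ induces
a ring map $A^{\otimes t} \to A^{\otimes t'}$. We call a sequence of ideals
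$J_t \subseteq A^{\otimes t}$ a \define{symmetric chain} if all of these maps
carry $J_t$ into $J_{t'}$ and $J_t = J_{t+1} \cap A^{\otimes t}$ for all $t$.

\begin{lemma}
  \label{l:chain}
  For every symmetric chain, there is an integer $c$ such that each $J_t$ has a
  Gr\"obner basis whose elements have degree at most $c$ and involve at most $c$
  of the $t$ tensor factors.
\end{lemma}

\begin{proof}
  The union $J$ of the chain is an ideal in $\bigcup_t A^{\otimes t}$ that is
  stable under the increasing maps of the set of factors. Use the lexicographic
  order in which variables in later factors are larger. Theorem~3.1 in
  \cite{HS}, which goes back to \cite{Cohen}, provides a finite subset of $J$
  whose translates under the increasing maps form a Gr\"obner basis of $J$.
  Because this is an elimination order, the translates lying in $A^{\otimes t}$
  form a Gr\"obner basis of $J \cap A^{\otimes t} = J_t$.
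\end{proof}

Fix a very ample line bundle $H$ on $X$, and let $A$ be the homogeneous
coordinate ring of $\PP^m := \PP(\Gamma(H))$. For the rest of this section,
$J_t \subseteq A^{\otimes t}$ is the $\ZZ^t$-graded ideal spanned by the
multihomogeneous forms vanishing on $D_t \subseteq (\PP^m)^t$. The coordinate
projections map $D_{t'}$ onto $D_t$, so these ideals form a symmetric chain. For
$\bm{e} \in \ZZ^t$, set
$H^{\bm{e}} := H^{e_1} \boxtimes \dotsb \boxtimes H^{e_t}$.

\begin{lemma}
  \label{l:vanishing}
  There is an integer $c'$ such that, for all $t \geq 1$ and all
  $\bm{e} \in \ZZ^t$ with every $e_j \geq c'$, the restriction map
  $A_{e_1} \otimes \dotsb \otimes A_{e_t} \to H^0(D_t, H^{\bm{e}})$ is
  surjective and $H^i(D_t, H^{\bm{e}}) = 0$ for all $i > 0$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{l:chain}, an initial ideal of $J_t$ is generated by monomials in
  which every variable has exponent at most $c$. The same bound holds for the
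  least common multiple of any set of these monomials. Therefore, every shift in
  the Taylor resolution of the initial ideal is a vector in $\ZZ^t$ with entries
  at most $c' := (m+1)c$. Multigraded Betti numbers can only increase on passing
  to an initial ideal (Theorem~8.29 in \cite{MS}), so $J_t$ has a finite free
  resolution with the same bound on its shifts. After sheafifying and twisting
  by $\bm{e}$, we obtain a finite resolution by sums of line bundles of
  nonnegative multidegree on $(\PP^m)^t$. These have no higher cohomology, so
  neither does the twisted ideal sheaf of $D_t$ in $(\PP^m)^t$. Both assertions
  follow.
\end{proof}

For the powers of a fixed line bundle, the next result is due to Sam~\cite{Sam}.
We need it for all sufficiently ample line bundles.

\begin{proposition}
  \label{p:bounded}
  For every projective variety $X$, there is an integer $c$ such that the ideal
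  of $\Sec^k(X)$ is generated in degrees at most $c$ in every sufficiently ample
  embedding.
\end{proposition}

\begin{proof}
  Let $c$ and $c'$ be the integers above. Choose $b \geq 1$ such that $H^b$ is
  $0$-regular with respect to $H$, and set $\ell := r \dim X$ and
  $e := c' + b(\ell+1)$. If $L$ is sufficiently ample, then
  $E := L \otimes H^{-e}$ is $0$-regular. Mumford's Lemma (Theorem~1.8.5 in
  \cite{PAG}) shows that a $0$-regular sheaf is globally generated and that the
  kernel of its evaluation map is $b$-regular. Iterating, as in the proof of
  Lemma~2.3 in \cite{SS}, gives an exact complex
  \[
    \dotsb \longrightarrow U_2 \otimes H^{-2b} \longrightarrow
    U_1 \otimes H^{-b} \longrightarrow U_0 \otimes \sO_X \longrightarrow E
    \longrightarrow 0 \, ,
  \]
  in which the $U_i$ are vector spaces and $U_0 = \Gamma(E)$. Twist by $H^e$ and
  take the $t$-fold external tensor power. This yields a resolution $G_\bullet$
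  of $L^{\boxtimes t}$ in which $G_i$ is a sum of line bundles $H^{\bm{e}}$ with
  every $e_j \geq e - ib$. All of the sheaves are locally free, so the
  resolution remains exact on $D_t$. Lemma~\ref{l:vanishing} applies to $G_i$
  for $i \leq \ell + 1$, and $\dim D_t \leq \ell$. Chasing through the complex,
  we see that
  \begin{equation}
    \tag{$\ast$}
    \label{e:exact}
    H^0(D_t, G_1) \longrightarrow H^0(D_t, G_0) \longrightarrow
    H^0(D_t, L^{\boxtimes t})
  \end{equation}
  is exact.

  Let $g \in K_t(L)$. Mumford's Lemma shows that
  $U_0 \otimes \Gamma(H^e) \to \Gamma(L)$ is surjective, so $g$ lifts to a
  section $\tilde{g}$ of $G_0$ on $X^t$. By \eqref{e:exact}, the restriction of
  $\tilde{g}$ to $D_t$ comes from a section of $G_1$ on $D_t$, and
  Lemma~\ref{l:vanishing} extends that section to $X^t$. Subtracting its image,
  we may assume that $\tilde{g}$ vanishes on $D_t$. Hence, $K_t(L)$ is the image
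  of $U_0^{\otimes t} \otimes K_t(H^e)$.

  The case $t=1$ of Lemma~\ref{l:vanishing} shows that $A_e$ surjects onto
  $\Gamma(H^e)$, so $K_t(H^e)$ is the image of $(J_t)_{(e, \dotsc, e)}$. For
  $t \geq c$, Lemma~\ref{l:chain} shows that this space is spanned by the
  permutations of $(J_c)_{(e, \dotsc, e)} \otimes A_e^{\otimes (t-c)}$. It
  follows that $K_t(L)$ is spanned by the permutations of
  $K_c(L) \otimes \Gamma(L)^{\otimes (t-c)}$, and Lemma~\ref{l:secant} completes
  the proof.
\end{proof}

\section{Universal Equations}
\label{s:universal}

\noindent
This section constructs the polynomials that replace the determinant, shows that
they generate the ideal of the secant variety, and deduces
Theorem~\ref{t:main}.

Let $\epsilon_1, \dotsc, \epsilon_t$ be the standard basis of $\kk^t$. A map
$\kappa \colon [t] \to [r]$ induces the linear map $\kk^t \to \kk^r$ sending
$\epsilon_j$ to $\epsilon_{\kappa(j)}$. An \define{identity of type $(d,t)$} is
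a tensor
\[
  \xi = \sum_{\sigma \colon [d] \to [t]} \xi_\sigma \,
  \epsilon_{\sigma(1)} \otimes \dotsb \otimes \epsilon_{\sigma(d)}
  \in (\kk^t)^{\otimes d}
\]
that is killed by $\kappa^{\otimes d}$ for every $\kappa \colon [t] \to [r]$.
Its \define{support} is the union of the images of those $\sigma$ with
$\xi_\sigma \neq 0$.

We use an identity in two ways. First, for functions $a_1, \dotsc, a_d$ on a
variety $Y$, it defines the function
\[
  \xi(a_1, \dotsc, a_d) \colon (x_1, \dotsc, x_t) \longmapsto
  \sum_\sigma \xi_\sigma \, a_1(x_{\sigma(1)}) \dotsb a_d(x_{\sigma(d)})
\]
on $Y^t$. Its pullback along $\delta_\kappa$ is the function associated in the
same way to $\kappa^{\otimes d}(\xi) = 0$, so it vanishes on $D_t(Y)$. Second,
let $W_0, \dotsc, W_d$ be vector spaces. Choose $g_1, \dotsc, g_t \in W_0$ and,
for $1 \leq i \leq d$, choose $u_i, v_i \in W_i$ with $u_i \neq 0$. In
$\Sym^t(W_0 \otimes \dotsb \otimes W_d)$, define
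\begin{equation}
  \tag{$\dagger$}
  \label{e:poly}
  P_\xi := \sum_\sigma \xi_\sigma \prod_{j=1}^t
  \bigl( g_j \otimes w^\sigma_{1,j} \otimes \dotsb \otimes w^\sigma_{d,j}
  \bigr), \qquad
  w^\sigma_{i,j} :=
  \begin{cases}
    v_i & \text{if $\sigma(i) = j$,} \\
    u_i & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{lemma}
  \label{l:rank}
  The polynomial $P_\xi$ vanishes on every form of border rank at most $r$.
\end{lemma}

\begin{proof}
  It suffices to evaluate at a general sum
  $\sum_{a=1}^r \alpha_{0,a} \otimes \dotsb \otimes \alpha_{d,a}$ with
  $\alpha_{i,a} \in W_i^*$. Moving scalars into $\alpha_{0,a}$, we may assume
  that $\alpha_{i,a}(u_i) = 1$ for all $i \geq 1$. Expanding the product in
  \eqref{e:poly} gives
  \[
    \sum_{\kappa \colon [t] \to [r]} \biggl( \prod_{j=1}^t
    \alpha_{0,\kappa(j)}(g_j) \biggr) \biggl( \sum_\sigma \xi_\sigma
    \prod_{i=1}^d \alpha_{i,\kappa(\sigma(i))}(v_i) \biggr) \, .
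  \]
  Each inner sum is a linear function of $\kappa^{\otimes d}(\xi)$, so it is
  zero.
\end{proof}

\begin{example}
  Consider a graph on $[t]$ with edges $\{p_1,q_1\}, \dotsc, \{p_d,q_d\}$ that
  has no proper coloring with $r$ colors. Every $\kappa$ identifies the two ends
  of some edge, so $(\epsilon_{p_1} - \epsilon_{q_1}) \otimes \dotsb \otimes
  (\epsilon_{p_d} - \epsilon_{q_d})$ is an identity. When $r = 1$ and the graph
  is a single edge, we obtain the $2$-minor
  $(g_1 \otimes v_1)(g_2 \otimes u_1) - (g_1 \otimes u_1)(g_2 \otimes v_1)$.
  Equations attached to graphs in this way occur in \cite{Raicu}; see also
  \cite{DM}. \hfill $\diamond$
\end{example}

To make our bounds independent of the dimension, we use Schur functors. Every
polynomial functor of a vector space $V$ is a direct sum of Schur functors
$S_\lambda(V)$, and $S_\lambda(\kk^r) \neq 0$ exactly when $\lambda$ has at most
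$r$ rows. If $\lambda$ has more than $r$ rows, then the $\lambda$-isotypic part
of a tensor power of $V$ lies in the span of the tensors that alternate in some
$r+1$ positions. The image of such a tensor in
$\Sym^{q_1}(V) \otimes \dotsb \otimes \Sym^{q_t}(V)$ is zero unless these
positions lie in distinct factors. In that case, it is a sum of multiples of
determinants of size $r+1$.

\begin{proposition}
  \label{p:affine}
  There is an integer $d'$, depending only on $r$, such that the following holds
  for all $d \geq d'$ and all $n$ and $t$. If $y_1, \dotsc, y_n$ are coordinates
  on $\AA^n$, then the ideal of $D_t(\AA^n)$ is generated by the functions
  $\xi(a_1, \dotsc, a_d)$, where $a_i \in \{1, y_1, \dotsc, y_n\}$ and $\xi$ is
  an identity of type $(d,t)$ whose support has at most $d'$ elements.
\end{proposition}

\begin{proof}
  Let $V$ be the span of the coordinates and let
  $J_t(V) \subseteq \Sym(V)^{\otimes t} = \Sym(V \otimes \kk^t)$ be the ideal of
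  $D_t(\AA^n)$. It is the intersection of the kernels of the maps
  $\Sym(V \otimes \kk^t) \to \Sym(V \otimes \kk^r)$ induced by all $\kappa$, so
  it is graded and functorial in $V$. For $V = \kk^r$, these ideals form a
  symmetric chain. Choose $d' \geq r+1$ at least as large as the integer that
  Lemma~\ref{l:chain} gives for this chain.

  Let $J'_t(V) \subseteq J_t(V)$ be the ideal generated by the elements of
  degree at most $d'$ that involve at most $d'$ factors. It contains the
  $(r+1)$-minors of the $(n \times t)$-matrix of coordinates, because this matrix
  has at most $r$ distinct columns on $D_t(\AA^n)$. By the preceding discussion,
  every Schur functor in $J_t(V)/J'_t(V)$ has at most $r$ rows. This quotient
  vanishes for $V = \kk^r$, so it vanishes for every $V$.

  It remains to rewrite a homogeneous generator of degree $q \leq d'$ involving
  only the factors in a set $T \subseteq [t]$. The space
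  $\Sym^q(V \otimes \kk^T)$ consists of the coinvariants of the symmetric group
  on $V^{\otimes q} \otimes (\kk^T)^{\otimes q}$. Taking coinvariants is exact
  in characteristic zero, so it commutes with forming the common kernel of the
  maps $\kappa$. Hence, our generator is a linear combination of functions
  $\xi(y_{i_1}, \dotsc, y_{i_q})$, where $\xi$ is an identity of type $(q,t)$
  supported in $T$. To reach type $(d,t)$, tensor $\xi$ with $d-q$ copies of
  $\epsilon_j$ for some $j \in T$, and take the additional functions to be $1$.
\end{proof}

We now transfer this to a smooth variety; this is the only use of smoothness in
the proof of Theorem~\ref{t:main}. For sections
$h_0, \dotsc, h_d \in \Gamma(H)$ with $h_0 \neq 0$, the expression
\[
  \xi(h_0; h_1, \dotsc, h_d) := (h_0^d)^{\otimes t} \cdot
  \xi(h_1/h_0, \dotsc, h_d/h_0)
\]
has no denominators and defines an element of $K_t(H^d)$.

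\begin{lemma}
  \label{l:local}
  Let $H$ be a very ample line bundle on a smooth projective variety $X$, and
  let $d \geq d'$. The sheaf $\sK_t \otimes (H^d)^{\boxtimes t}$ is generated by
  the sections $\xi(h_0; h_1, \dotsc, h_d)$ for which the support of $\xi$ has
  at most $d'$ elements.
\end{lemma}

\begin{proof}
  Let $n := \dim X$ and fix $\bm{x} = (x_1, \dotsc, x_t) \in X^t$. The ratios of
  $n+1$ general sections of $H$ define an \'etale map $\pi \colon U \to \AA^n$
  on an open set $U$ containing every $x_j$, and $\pi$ takes distinct values at
  distinct points among the $x_j$. The diagonal is open in
  $U \times_{\AA^n} U$. Hence, for all $\bm{x}'$ in a neighborhood of $\bm{x}$,
  we have $\pi(x'_i) = \pi(x'_j)$ if and only if $x'_i = x'_j$. On this
  neighborhood, $D_t(X)$ and the preimage of $D_t(\AA^n)$ agree as sets. They
  agree as schemes because the preimage of a reduced scheme under an \'etale map
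  is reduced. The pullbacks of the functions in Proposition~\ref{p:affine}
  therefore generate $\sK_t$ at $\bm{x}$.
\end{proof}

The next lemma lets us distribute positivity among the factors of $L$.

\begin{lemma}
  \label{l:powers}
  Fix $t \geq 1$. If $N$ and $E$ are sufficiently ample line bundles on a
  projective variety $X$, then $\Gamma(N \otimes E)^{\otimes t}$ is spanned by
  the tensors $s g_1 \otimes \dotsb \otimes s g_t$ with $s \in \Gamma(N)$ and
  $g_1, \dotsc, g_t \in \Gamma(E)$.
\end{lemma}

\begin{proof}
  The line bundle $N^{\boxtimes t}$ descends to a line bundle $N^{(t)}$ on the
  symmetric product $X^{(t)}$. The sections of $N^{(t)}$ are the symmetric
  tensors, which are spanned by the powers $s^{\otimes t}$. Thus, the assertion
  is that the sections of $N^{(t)} \boxtimes E^{\boxtimes t}$ on
  $X^{(t)} \times X^t$ surject onto its sections on the graph of the quotient
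  map. The assignment $N \mapsto N^{(t)}$ preserves tensor products and
  ampleness, so Fujita's Vanishing Theorem applies to the ideal sheaf of this
  graph.
\end{proof}

We can now state the precise form of our main result.

\begin{theorem}
  \label{t:universal}
  Let $d \geq d'$ and let $E_0, \dotsc, E_d$ be sufficiently ample line bundles
  on a smooth projective variety $X$. In the embedding by
  $L := E_0 \otimes \dotsb \otimes E_d$, the ideal of $\Sec^k(X)$ is generated
  by the images under $\mu$ of the polynomials $P_\xi$ in \eqref{e:poly}, where
  $W_i = \Gamma(E_i)$ and $\xi$ runs over a basis for the identities of type
  $(d,t)$ for each $t \leq d'$.
\end{theorem}

\begin{proof}
  These polynomials vanish on $\Sec^k(X)$ by Lemma~\ref{l:rank}. By
  Lemma~\ref{l:secant} and Proposition~\ref{p:bounded}, it suffices to show that
  the ideal they generate contains the image of $K_t(L)$ for each $t \leq c$.
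  Since $c$ does not depend on $L$, we may fix $t$.

  Fix a very ample line bundle $H$. Write $E_i = H \otimes N_i$ for
  $1 \leq i \leq d$ and set $E := E_0 \otimes N_1 \otimes \dotsb \otimes N_d$,
  so that $L = E \otimes H^d$. Let $\Xi \subseteq K_t(H^d)$ be the span of the
  sections in Lemma~\ref{l:local}. The map
  $\Xi \otimes \sO_{X^t} \to \sK_t \otimes (H^d)^{\boxtimes t}$ is surjective,
  and its kernel does not depend on the $E_i$. By Fujita's Vanishing Theorem,
  $\Xi \otimes \Gamma(E)^{\otimes t}$ surjects onto $K_t(L)$. Applying
  Lemma~\ref{l:powers} once for each $N_i$, we conclude that $K_t(L)$ is spanned
  by the products
  \[
    \xi(h_0; h_1, \dotsc, h_d) \cdot (s_1 \dotsb s_d)^{\otimes t} \cdot
    (g_1 \otimes \dotsb \otimes g_t) \, ,
  \]
  where $0 \neq s_i \in \Gamma(N_i)$ and $g_j \in \Gamma(E_0)$. The image of
  this product in $\Sym^t(\Gamma(L))$ is the image under $\mu$ of $P_\xi$, for
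  the choice $u_i := s_i h_0$ and $v_i := s_i h_i$ in $\Gamma(E_i)$.

  Finally, each index $j$ outside the support of $\xi$ contributes the same
  linear factor $g_j \otimes u_1 \otimes \dotsb \otimes u_d$ to every term of
  \eqref{e:poly}. Removing these factors leaves the polynomial of an identity of
  type $(d,t')$ with $t' \leq d'$. Since $P_\xi$ is linear in $\xi$, a basis of
  the identities suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Set $d_k := d'+1$. The ideal $\Ideal_{k+2}(\Omega)$ vanishes on $\Sec^k(X)$,
  and Lemma~\ref{l:rank} shows that it contains the generators in
  Theorem~\ref{t:universal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:comon}]
  Let $V := \Gamma(\sO_{\PP^n}(1))$. Inside $\Sym(\Sym^e(V))$, let $I(V)$ be the
  ideal of the secant variety of the Veronese variety, and let
  $I'(V) \subseteq I(V)$ be the restriction of the ideal of the secant variety
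  of the Segre variety. Both are functorial in $V$.

  For any decomposition $e = m_1 + \dotsb + m_d$, a decomposable form on
  $V^{\otimes e}$ restricts to a decomposable form on
  $\Sym^{m_1}(V) \otimes \dotsb \otimes \Sym^{m_d}(V)$. Hence, $I'(V)$ contains
  $\Ideal_{k+2}\bigl( \Omega(\sO(m_1), \dotsc, \sO(m_d)) \bigr)$.
  Theorem~\ref{t:main} for $\PP^{r-1}$ now gives an integer $e_k \geq 2$ such
  that $I'(\kk^r) = I(\kk^r)$ for all $e \geq e_k$. The ideal $I'(V)$ also
  contains the $(r+1)$-minors of $\Omega(\sO(1), \sO(e-1))$. By the discussion
  before Proposition~\ref{p:affine}, every Schur functor in $I(V)/I'(V)$ has at
  most $r$ rows. This quotient vanishes for $V = \kk^r$, so it is always zero.
\end{proof}

\section{Bounds on the Order}
\label{s:order}

\noindent
This section proves Theorem~\ref{t:upper} and Theorem~\ref{t:lower}. Both
arguments concern functionals supported on a finite subscheme of $X$, for which
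$\Omega(\varphi)$ records iterated multiplication in a finite algebra. We treat
the algebra first and then the two bounds.

\subsection{Finite Algebras}

Let $R := \kk[[\varepsilon]]$, let $Q$ be its field of fractions, and regard
$R^r$ as an algebra under coordinatewise multiplication. Given $R$-submodules
$V_1, \dotsc, V_d \subseteq R^r$ and a set $I \subseteq [d]$, we write $V_I$ for
the submodule spanned by the products $\prod_{i \in I} v_i$ with $v_i \in V_i$.
In particular, $V_\varnothing = R \cdot 1$.

\begin{lemma}
  \label{l:lattice}
  If every $V_i$ contains $1$, then there is a set $I \subseteq [d]$ with at
  most $r-1$ elements such that $V_I = V_{[d]}$.
\end{lemma}

\begin{proof}
  We induct on $r$. For $r = 1$, take $I = \varnothing$. For $r > 1$, let
  $\pi \colon R^r \to R^{r-1}$ forget the last coordinate. By induction, there
  is a set $I'$ with at most $r-2$ elements such that
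  $\pi(V_{I'}) = \pi(V_{[d]})$. We may assume that $I' \neq [d]$. For
  $j \notin I'$, we have $V_{I'} \subseteq V_j V_{I'} \subseteq V_{[d]}$, so
  \[
    V_j V_{I'} = V_{I'} + N_j \, , \qquad \text{where } N_j := V_j V_{I'} \cap
    \Ker(\pi) \, .
  \]
  The submodules of $\Ker(\pi) \cong R$ are totally ordered, and each is an
  ideal of $R^r$. Choose $j \notin I'$ for which $N_j$ is largest, and set
  $I := I' \cup \{j\}$. For every $i \notin I'$, we obtain
  $V_i V_I = V_i V_{I'} + V_i N_j \subseteq V_{I'} + N_i + N_j = V_I$.
  Multiplying $V_{I'}$ successively by these $V_i$ gives
  $V_{[d]} \subseteq V_I$.
\end{proof}

When $r = \dim_\kk B$, the second condition below says that $B$ is smoothable,
and Corollary~3.3 in \cite{BL} proves the equivalence with $d = 3$.
Lemma~\ref{l:lattice} allows us to treat every $r$.

\begin{proposition}
  \label{p:algebra}
  Let $B$ be a nonzero commutative $\kk$-algebra of finite dimension, and let
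  $\psi \colon B \to \kk$ be a linear map for which the pairing
  $(a,b) \mapsto \psi(ab)$ is nondegenerate. For $d \geq r+1$, the following are
  equivalent:
  \begin{enumerate}
  \item[(a)] the form $(a_1, \dotsc, a_d) \mapsto \psi(a_1 \dotsb a_d)$ has
    border rank at most $r$;
  \item[(b)] there is an $R$-subalgebra $C \subseteq R^r$ such that $B$ is a
    quotient of $C/\varepsilon C$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  A point lies in the closure of the image of a morphism of varieties exactly
  when it is the limit of the image of a $Q$-valued point. Thus, (a) means that
  there are $\kk$-linear maps $\alpha_i \colon B \to R^r$ and a $Q$-linear map
  $\lambda \colon Q^r \to Q$ such that
  \begin{equation}
    \tag{$\ddagger$}
    \label{e:border}
    \lambda\bigl( \alpha_1(a_1) \dotsb \alpha_d(a_d) \bigr) \in
    \psi(a_1 \dotsb a_d) + \varepsilon R
  \end{equation}
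  for all $a_1, \dotsc, a_d \in B$; the denominators have been absorbed into
  $\lambda$. If (b) holds, then we obtain \eqref{e:border} by taking each
  $\alpha_i$ to be a linear section of $C \to B$, lifting $\psi$ to an
  $R$-linear map from the free module $C$ to $R$, and extending this map to
  $Q^r$.

  Conversely, assume \eqref{e:border}. Moving powers of $\varepsilon$ into
  $\lambda$, and representing a zero summand by a zero coefficient of $\lambda$,
  we may assume that every coordinate of every $\alpha_i$ is nonzero modulo
  $\varepsilon$. A general $u \in B$ is then a unit, and each $\alpha_i(u)$ is a
  unit in $R^r$. Replace $\alpha_i(a)$ by $\alpha_i(ua)/\alpha_i(u)$, replace
  $\lambda(z)$ by $\lambda\bigl( z \prod_i \alpha_i(u) \bigr)$, and replace
  $\psi(a)$ by $\psi(u^d a)$. This preserves \eqref{e:border} and nondegeneracy,
  and it arranges that $\alpha_i(1) = 1$.

  Let $V_i$ be the $R$-span of $\alpha_i(B)$ and set $M := V_{[d]}$, so
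  $\lambda(M) \subseteq R$. By Lemma~\ref{l:lattice}, we have $M = V_I$ for a
  set $I$ with at most $r-1$ elements. Since $d \geq r+1$, there are two
  distinct indices $p, q \notin I$. We have $V_p M = V_p V_I \subseteq M$ and
  likewise $V_q M \subseteq M$. Using the index $p$ and nondegeneracy, define
  $\theta \colon M \to B$ by requiring
  \[
    \psi\bigl( \theta(z) \, a \bigr) \equiv
    \lambda\bigl( z \, \alpha_p(a) \bigr) \pmod{\varepsilon}
    \qquad \text{for all $a \in B$.}
  \]
  This map is $R$-linear when $\varepsilon$ acts on $B$ as zero. For
  $z = \prod_{i \in I} \alpha_i(a_i)$, apply \eqref{e:border} with $1$ in every
  unused position. This gives $\theta(z) = \prod_{i \in I} a_i$ and
  $\theta\bigl( \alpha_q(b) z \bigr) = b \prod_{i \in I} a_i$. These elements
  $z$ span $M$, so
  \[
    \theta(1) = 1 \qquad \text{and} \qquad
    \theta\bigl( \alpha_q(b) \, z \bigr) = b \, \theta(z)
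    \quad \text{for all $b \in B$ and $z \in M$.}
  \]
  Let $C$ be the $R$-algebra generated by $\alpha_q(B)$. It lies in $M$, because
  $1 \in M$ and $V_q M \subseteq M$. The last display shows that $\theta$ sends
  $\alpha_q(b_1) \dotsb \alpha_q(b_s)$ to $b_1 \dotsb b_s$ for every $s$.
  Therefore, $\theta$ induces a surjective homomorphism
  $C/\varepsilon C \to B$.
\end{proof}

\subsection{An Upper Bound}

To apply Proposition~\ref{p:algebra}, we need to know that every zero of
$\Ideal_{k+2}(\Omega)$ is supported on a finite scheme. The results in
\cites{BB,BBF} are more precise, but the weak form that we use has a short
proof.

\begin{lemma}
  \label{l:finite}
  Let $d \geq 2$, let $E_1, \dotsc, E_d$ be sufficiently ample line bundles on a
  smooth projective variety $X$, and let $L$ be their product. If
  $\Omega(\varphi)$ has border rank at most $r$, then there is a finite
  subscheme $Z \subseteq X$ such that $\varphi$ factors through $H^0(Z,L)$ and
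  every map $\Gamma(E_i) \to H^0(Z,E_i)$ is surjective.
\end{lemma}

\begin{proof}
  Fix a very ample line bundle $H$, write $E_1 = H^r \otimes N$, and set
  $E := E_2 \otimes \dotsb \otimes E_d$. The case $t=1$ of Lemma~\ref{l:powers}
  shows that products of sections span $\Gamma(E)$. Hence, the pairing on
  $\Gamma(E_1) \times \Gamma(E)$ induced by $\varphi$ has rank at most $r$.

  We claim that the pairing on $\Gamma(H^r) \times \Gamma(N \otimes E)$ also has
  rank at most $r$. For fixed $f_0, \dotsc, f_r \in \Gamma(H^r)$, consider the
  linear function $g_0 \otimes \dotsb \otimes g_r \mapsto
  \det[\varphi(f_i g_j)]$ on $\Gamma(N \otimes E)^{\otimes (r+1)}$. When
  $g_j = s g'_j$ for a single $s \in \Gamma(N)$, its value
  $\det[\varphi((f_i s) g'_j)]$ is an $(r+1)$-minor of the first pairing, so it
  is zero. The claim follows from Lemma~\ref{l:powers}.

  Let $W \subseteq \Gamma(H^r)$ be the kernel of the second pairing. It has
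  codimension at most $r$, and any $r+1$ points impose independent conditions on
  $\Gamma(H^r)$, so $W$ has finitely many base points. Thus, $n := \dim X$
  general elements $f_1, \dotsc, f_n \in W$ cut out a finite scheme $Z$. Since
  $X$ is smooth, their Koszul complex resolves $\sO_Z$. Its terms are sums of
  the line bundles $H^{-jr}$ with $0 \leq j \leq n$, which do not depend on
  $\varphi$. Fujita's Vanishing Theorem now shows that
  $H^1(X, \sI_Z \otimes E_i) = 0$ and that
  $H^0(X, \sI_Z \otimes L) = \sum_j f_j \cdot \Gamma(N \otimes E)$. The
  functional $\varphi$ vanishes on the latter space by the definition of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
  Let $\varphi \in \Gamma(L)^*$ be a nonzero functional for which
  $\Omega(\varphi)$ has border rank at most $r$. We must show that $\varphi$
  lies in the affine cone over $\Sec^k(X)$. Let $Z$ be as in
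  Lemma~\ref{l:finite}. Choose sections $s_i \in \Gamma(E_i)$ that vanish
  nowhere on $Z$, let $s$ be their product, and let $U$ be the affine open set
  on which $s \neq 0$. There is a linear map $\psi \colon \sO(Z) \to \kk$ with
  $\varphi(g) = \psi(g/s)$. Let $B$ be the quotient of $\sO(Z)$ by the largest
  ideal contained in $\Ker(\psi)$. The pairing on $B$ induced by $\psi$ is
  nondegenerate. The form $\Omega(\varphi)$ is the pullback of
  $\psi(a_1 \dotsb a_d)$ along the surjections $\Gamma(E_i) \to B$ given by
  $g \mapsto g/s_i$, so the latter form also has border rank at most $r$.
  Proposition~\ref{p:algebra} provides a subalgebra $C \subseteq R^r$ and a
  surjection $\theta \colon C \to B$ that kills $\varepsilon$.

  We next lift the map $\sO(U) \to B$ to a homomorphism
  $\rho \colon \sO(U) \to C$. As a finite $R$-algebra, $C$ is a product of
  complete local rings, and we treat each factor $(C', \fm)$ separately. If its
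  image in $B$ is zero, use evaluation at any point of $U$. Otherwise, its image
  is the quotient of $C'/\fm^j$ by a nilpotent ideal for all large $j$. Because
  $U$ is smooth, we can lift successively to these rings and pass to the limit.

  The $r$ coordinates of $\rho$ are points $x_1, \dotsc, x_r \in U(R)$. Lift
  $\psi \circ \theta$ to an $R$-linear map $C \to R$, and extend it to a linear
  form on $Q^r$ with coefficients $c_1, \dotsc, c_r \in Q$. The functional
  \[
    g \longmapsto c_1 \, (g/s)(x_1) + \dotsb + c_r \, (g/s)(x_r)
  \]
  on $\Gamma(L)$ is a $Q$-valued point of the affine cone over $\Sec^k(X)$. It
  takes values in $R$ and reduces to $\varphi$ modulo $\varepsilon$. The cone is
  closed, so it contains $\varphi$.
\end{proof}

\subsection{A Lower Bound}

When the order is small compared with $r$, a form such as
$\psi(a_1 \dotsb a_d)$ can have low rank merely because few products are
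nonzero. Our count of monomials is modeled on those in \cites{BR,EGOW}.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
  Let $q(n) := \binom{n(d-1)+d-1}{d-1}$ be the number of monomials of degree at
  most $d-1$ in $n(d-1)$ variables. This is a polynomial in $n$ of degree $d-1$,
  so we may choose $n$ such that
  \[
    d \, q(n) \, (n+1) < \binom{n+d+1}{d+1} \, .
  \]
  Set $r := d \, q(n)$ and $k := r-1$.

  Fix a point $x \in X$ with maximal ideal $\fm$ and a very ample line bundle
  $H$. Choose $h_0, \dotsc, h_n \in \Gamma(H)$ such that $h_0(x) \neq 0$ and the
  functions $y_i := h_i/h_0$ generate $\fm$, and let $V$ be the span of these
  sections. If $L$ is sufficiently ample, then $L \otimes H^{-d-1}$ has a
  section that does not vanish at $x$. Multiplication by this section gives a
  map $\iota \colon \Sym^{d+1}(V) \to \Gamma(L)$ whose composite with
  $\Gamma(L) \to L/\fm^{d+2}L$ is an isomorphism. The dual of $\iota$ sends the
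  affine cone over $X$ into the affine cone over a Veronese embedding of
  $\PP^n$. It therefore sends the affine cone over $\Sec^k(X)$ into a variety of
  dimension at most $r(n+1)$, which is less than $\dim \Sym^{d+1}(V)$. Hence,
  some functional $\varphi$ that factors through $L/\fm^{d+2}L$ lies outside the
  affine cone over $\Sec^k(X)$.

  Consider any factorization $L = E_1 \otimes \dotsb \otimes E_d$. After
  trivializing the $E_i$ near $x$, the form $\Omega(\varphi)$ is the pullback of
  a form $\psi(a_1 \dotsb a_d)$ on $\kk[y_1, \dotsc, y_n]/\fm^{d+2}$. In the
  basis dual to the monomials, this form is
  \[
    \sum \psi(m_1 \dotsb m_d) \; m_1^* \otimes \dotsb \otimes m_d^* \, ,
  \]
  where the sum runs over the tuples of monomials of total degree at most $d+1$.
  For each tuple, choose an index $i$ for which $m_i$ has the largest degree.
  The other $d-1$ monomials have total degree at most $d-1$, because
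  $\deg m_i \geq 2$ when the total degree is $d+1$ and $\deg m_i \geq 1$ when it
  is $d$. The terms that share both $i$ and $(m_j)_{j \neq i}$ add up to a
  single decomposable form, and there are at most $d \, q(n) = r$ such groups.
  Thus, $\Omega(\varphi)$ has rank at most $r$, and $\varphi$ is a zero of
  $\Ideal_{k+2}(\Omega)$.
\end{proof}

\begin{example}
  For $d = 2$, we have $r = 2n+2$, and the inequality in the proof first holds
  when $n = 8$. The functionals are then supported on Gorenstein schemes with
  Hilbert function $(1,8,8,1)$, and we recover an instance of the failure of
  minors described in \cite{BB}. For $d = 3$, we have $r = 3(n+1)(2n+1)$, and
  the inequality first holds when $n = 137$. Hence, although tensors of order
  three decide whether a finite algebra is smoothable \cite{BL}, they do not
  define all secant varieties. \hfill $\diamond$
\end{example}

\end{document}
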